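# Infinite matroid matching and Mader's theorems for countable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every matroid matching problem in a finitary matroid of countable rank has a strongly maximal solution. No representability is assumed. As a consequence, we prove all three cases of Joó's conjecture on strongly maximal packings of $T$-paths for countable graphs, and more generally whenever there is no uncountable packing. We also obtain structural infinite versions of Mader's min–max theorems and of Lovász's matroid parity theorem.

## 1. Introduction

A member $M$ of a family of sets is *strongly maximal* if $|N\setminus M|\le |M\setminus N|$ for every member $N$.

Let $G=(V,E)$ be a graph with a set $T\subseteq V$ of *terminals*. A *$T$-path* is a finite path between distinct terminals with no inner terminal. Mader [11, 12] proved min–max formulas for packing $T$-paths in finite graphs. Joó proposed the following infinite version.

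**Conjecture** (Joó [6, Conjecture 1.5]). For every $G$ and $T$ there is a strongly maximal system of edge-disjoint $T$-paths. The same holds for vertex-disjoint and for internally vertex-disjoint $T$-paths.

He also conjectured that these systems are characterised by the complementary slackness conditions of the finite formulas.

### Previous results

The best previous results I know of are the following.

- The Aharoni–Berger theorem [3] covers $|T|=2$.
- Aharoni's work on infinite matchings [1, 2], following Steffens [15], covers the vertex-disjoint case with $T=V$.
- Joó proved the edge-disjoint case when no subset of $V\setminus T$ has a finite odd edge boundary, first for countable $T$ [6] and then for all $T$ [7].
- For matroids, Joó [5] proved Nash-Williams' intersection conjecture for countable finitary matroids. This is the bipartite case of matroid matching.

To my knowledge, each of the three cases of the conjecture was open for countable graphs.

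### New results

Consider a finitary matroid together with a set of pairwise disjoint pairs of its elements, called *lines*. Disjointness is no restriction, since we may add parallel elements. A *matching* is a set of lines whose union is independent.

**Theorem A.** *If the matroid has countable rank, there is a strongly maximal matching.*

Applied to a direct sum of two matroids, this gives a common independent set with no augmenting path, so it contains the finitary theorem of [5]. By contrast, a 3-uniform hypergraph need not have a strongly maximal matching [4], and a recent preprint [13] gives a countable counterexample to matroid intersection for non-finitary matroids.

Let $\mathcal S$ be a partition of $T$ into *colours*. An *$\mathcal S$-path* is a $T$-path whose ends have different colours.

**Theorem B.** *Consider packings of edge-disjoint, vertex-disjoint or internally vertex-disjoint $T$-paths, or of vertex-disjoint $\mathcal S$-paths. If $G$ has no uncountable packing of the chosen kind, then it has a strongly maximal one. In particular, Joó's conjecture holds for all countable graphs.*

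The characterisation by complementary slackness holds in every cardinality. Write $\delta(X)$ for the edge boundary of $X$.

**Theorem C.** *Let $G$ be any graph.*

*(a) A system $\mathcal P$ of edge-disjoint $T$-paths is strongly maximal if and only if there are disjoint vertex sets $X_t$ $(t\in T)$ with $X_t\cap T=\{t\}$ such that:*

1. *each $s$–$t$ path in $\mathcal P$ consists of a segment in $X_s$, a possibly empty segment outside $\bigcup_u X_u$, and a segment in $X_t$;*
2. *$\mathcal P$ uses every edge between two of the sets $X_t$;*
3. *for each component $Y$ of $G-\bigcup_tX_t$, $\mathcal P$ uses all but at most one edge of $\delta(Y)$.*

*(b) A system $\mathcal P$ of vertex-disjoint $\mathcal S$-paths is strongly maximal if and only if there are $U\subseteq V$ and a partition $(U_i)$ of $V\setminus U$ with the properties below. Here $B_i$ is the set of vertices of $U_i$ that are terminals or have a neighbour outside $U\cup U_i$.*

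1. *Every $\mathcal S$-path meets $U$ or has an edge inside some $U_i$.*
2. *On each path of $\mathcal P$ one can mark either one vertex of $U$ or two vertices of one $B_i$, so that all of $U$ and all but at most one vertex of each $B_i$ are marked.*

Finally, we extend Lovász's matroid parity theorem [8]. A set of two-dimensional subspaces is a matching if its sum is direct.

**Theorem D.** *Let $E$ be a family of two-dimensional subspaces of a vector space of countable dimension over a field $\mathbb F$. There are a matching $M$, a partition $(E_i)$ of $E$, and vectors $v_i\in\langle M_i\rangle$, where $M_i=M\cap E_i$, such that the span $K$ of all the $v_i$ satisfies*
$$\dim \mathbb Fv_i+\dim\frac{\langle E_i\rangle+K}{\langle M_i\rangle+K}\le 1\qquad\text{for every } i. \tag{1}$$

The conjecture for graphs with uncountable packings is not proved here.

### Method

The key idea comes from Joó [5, Section 7]. One augments infinitely often, giving priority to early elements. The resulting sequence need not converge. However, the part reachable from elements that are never spanned does stabilise, and it forms a *wave*.

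In [5] this argument uses Edmonds' exchange digraph and the two sides of an intersection problem. Matroid matching has neither. In Section 3 we replace reachability by exchanges performed on the whole sequence at once. Lemma 4.3 replaces the use of the two sides. Our waves are modelled on Steffens' independent matchings [15].

## 2. Augmentations and waves

A *system* $\Pi$ is a finitary matroid of countable rank on a set $S$ of *points*, together with a set of lines. Write $\langle X\rangle$ for closure and $r(X\mid Y)$ for the rank of $X$ modulo $Y$. In these expressions, and in inclusions into flats, a set of lines stands for its union. A line is *live* if it forms a matching by itself.

The contraction $\Pi/Z$ has the same points and lines as $\Pi$, and rank function $r(\,\cdot\mid Z)$. It depends only on $\langle Z\rangle$. We will use the following immediate fact.

**(F)** If $A$ is a flat and $y\notin A$, then $\Pi$ and $\Pi/y$ have the same matchings inside $A$.

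For matchings $M,N$, write $M\sim N$ if $M\triangle N$ is finite. The *gain* of $N$ over $M$ is then $|N\setminus M|-|M\setminus N|$. Counting ranks modulo $M\cap N$ shows that twice the gain equals $r(N\mid M)-r(M\mid N)$. Write $M\preceq N$ if $M\sim N$ and $M\subseteq\langle N\rangle$. This relation is transitive.

An *improvement* of $M$ is a matching $N\sim M$ of gain $1$. An *augmentation* is an improvement for which $N\setminus M$ is inclusion-minimal. So for every improvement $N$ there is an augmentation $N'$ with $N'\setminus M\subseteq N\setminus M$. Since matchings are countable, $M$ is strongly maximal if and only if it has no augmentation.

Suppose that $M$ is a matching and $e$ is a line with $r(e\mid M)=1$. The union of $M+e$ contains exactly one circuit. Let $C(e,M)$ be the finite set of lines meeting that circuit. It contains $e$ and is the unique minimal subset of $M+e$ that is not a matching. For $f\in C(e,M)-e$, the set $M+e-f$ is a matching and $r(f\mid M+e-f)=1$.

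The first lemma is a standard exchange argument (compare [10, Chapter 11]).

**Lemma 2.1.** *(a) If $N$ is an augmentation of $M$, then $M\preceq N$ and $r(N\mid M)=2$.*

*(b) If $M\preceq N$, then finitely many augmentations lead from $M$ to a matching with closure $\langle N\rangle$.*

*Proof.* (a) Suppose that $N$ does not span some $f\in M$. If $r(f\mid N)=2$, take any $g\in N\setminus M$. If $r(f\mid N)=1$, take $g\in C(f,N)\setminus M$. In both cases $N+f-g$ is an improvement that contradicts the minimality of $N\setminus M$. So $M\preceq N$, and the rank follows from the gain.

(b) If the gain is $0$, then $\langle M\rangle=\langle N\rangle$. Otherwise $M\cup N$ contains an augmentation $M'$ of $M$. Then $M'\preceq N$ with smaller gain, and we use induction. ∎

**Lemma 2.2.** *Let $N$ be an augmentation of $M$, and let $r(e\mid M)=1$. Suppose that no augmentation of $M$ contained in $(M\cup N)+e$ spans $e$. Then $r(e\mid N)=1$ and $C(e,N)=C(e,M)$. Moreover, for each $f\in C(e,M)-e$, the matching $N+e-f$ is an augmentation of $M+e-f$.*

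*Proof.* First observe:

$(*)$ For $g\in N\setminus M$, the set $(M\cup N)+e-g$ contains no improvement of $M$.

Otherwise it contains an augmentation. This augmentation avoids $e$ by hypothesis, so it contradicts the minimality of $N\setminus M$.

Since $N$ spans $M$ but not $e$, we have $r(e\mid N)=1$. If $C(e,N)$ contained some $g\in N\setminus M$, then $N+e-g$ would contradict $(*)$. Hence $C(e,N)\subseteq M+e$, so $C(e,N)=C(e,M)$.

It follows that $N+e-f$ is an improvement of $M+e-f$ whose set of new lines is $N\setminus M$. An improvement using only a proper subset of these new lines would contradict $(*)$. ∎

**Definitions.**

- A matching $J$ is a *wave* if, for every matching $M\supseteq J$, every augmentation of $M$ contains $J$.
- A system is *wave-free* if its only wave is $\varnothing$. This depends only on its family of matchings.
- A system is *extendable* if for every matching $M$ and every point $x$, some $N\succeq M$ spans $x$. By iteration, the same then holds for finite sets of points.
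- A matching $M$ is *good* if $\Pi/M$ is extendable.

The live lines of an extendable system span $S$.

**Lemma 2.3.** *(a) Every wave is contained in a wave $J$ such that $\Pi/J$ is wave-free.*

*(b) In an extendable system, every wave is good.*

*Proof.* (a) The union of a chain of waves is a matching, by finitarity, and is clearly a wave. By Zorn's lemma it suffices to show that $J\cup J'$ is a wave whenever $J$ is a wave of $\Pi$ and $J'$ is a wave of $\Pi/J$.

Let $N$ be an augmentation of $M\supseteq J\cup J'$. Then $J\subseteq N$, and $N\setminus J$ is an augmentation of $M\setminus J$ in $\Pi/J$. Hence $J'\subseteq N$.

(b) Let $J$ be a wave, $M$ a matching of $\Pi/J$, and $x$ a point. By Lemma 2.1(b), finitely many augmentations turn $J\cup M$ into a matching that spans $x$. All of them retain $J$. ∎

## 3. Stable sequences

Consider a sequence of matchings $(M_n)$, defined for all large $n$, such that at each step either $M_n\subseteq M_{n+1}$ or $M_{n+1}$ is an augmentation of $M_n$. Call $n$ an *exchange step* if $M_n\not\subseteq M_{n+1}$. The closures increase, so $\bigcup_n\langle M_n\rangle$ is a flat, which we call the *limit flat*.

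The sequence is *stable* if the following hold for every finite set $X$ of lines.

**(S1)** For infinitely many $n$, the set $M_n\cup X$ contains no improvement of $M_n$.

**(S2)** For all sufficiently large exchange steps $n$, every improvement $N\subseteq M_n\cup M_{n+1}\cup X$ of $M_n$ satisfies $r(N\mid M_n\cup X)\ge2$.

Each condition for $X$ implies the same condition for the subsets of $X$.

**Lemma 3.1.** *Let $\mathcal G$ be a nonempty family of matchings. Suppose that for every $M\in\mathcal G$ and every augmentation $N$ of $M$, either $N\in\mathcal G$ or there is $M'\in\mathcal G$ with $M\subseteq M'$ and $r(N\mid M')\le1$. Then there is a stable sequence in $\mathcal G$.*

*Proof.* Choose finite sets of points $S_1\subseteq S_2\subseteq\cdots$ whose union spans $S$. Start anywhere in $\mathcal G$ and work in rounds $k=1,2,\dots$. In round $k$, the successor of the current matching $M$ is given by the first applicable rule.

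1. If some $M'\in\mathcal G$ with $M'\supseteq M$ has $r(S_k\mid M')<r(S_k\mid M)$, take $M'$.
2. If $M$ has an augmentation inside $\langle M\cup S_k\rangle$, take one that lowers $r(S_j\mid\cdot\,)$ for the least possible $j$.
3. Otherwise repeat $M$ and begin round $k+1$.

An augmentation $N$ as in rule 2 lowers $r(S_k\mid\cdot\,)$ by $2$. It belongs to $\mathcal G$. Indeed, otherwise the hypothesis gives $M'$ with
$$r(S_k\mid M')\le r(N\mid M')+r(S_k\mid N)\le r(S_k\mid M)-1,$$
and rule 1 would have applied. Rules 1 and 2 both lower $r(S_k\mid\cdot\,)$, so every round is finite.

Given $X$, choose $j$ with $X\subseteq\langle S_j\rangle$. The condition in (S1) holds at the end of every round $k\ge j$.

For (S2), let $n$ be an exchange step in a round $k\ge j$, so late that $r(S_i\mid M_n)$ has reached its final value for all $i\le j$. This step uses rule 2. By the priority in that rule, no augmentation $N'\subseteq\langle M_n\cup S_k\rangle$ of $M_n$ lowers $r(S_j\mid\cdot\,)$. Computing $r(N'\cup S_j\mid M_n)$ in two ways gives $r(N'\mid M_n\cup S_j)=2$. Every improvement $N$ as in (S2) contains the new lines of such an $N'$. Hence $r(N\mid M_n\cup X)\ge2$. ∎

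The next lemma lets us perform an exchange on a whole stable sequence.

**Lemma 3.2.** *Let $(M_n)$ be stable with limit flat $A$, and let $e\not\subseteq A$ be a line. For all large $n$ we have $r(e\mid M_n)=1$, and $C(e,M_n)$ is a fixed set $C$. For each $f\in C-e$, the sequence $(M_n+e-f)$ is stable, and its limit flat does not contain $f$.*

*Proof.* The numbers $r(e\mid M_n)$ are positive and non-increasing. By (S1) for $X=\{e\}$, they are eventually $1$.

From then on, steps with $M_n\subseteq M_{n+1}$ preserve $C(e,M_n)$. An augmentation $N$ of $M_n$ that spans $e$ has $r(N\mid M_n+e)=1$. So (S2) for $X=\{e\}$ shows that Lemma 2.2 applies at all late exchange steps. Thus $C(e,M_n)$ is eventually constant.

Put $M'_n=M_n+e-f$. For large $n$, this sequence has the same exchange steps as $(M_n)$, and they are augmentations by Lemma 2.2. The matchings $M_n$ and $M'_n$ have the same improvements, and $M_n\cup X=M'_n\cup X$ whenever $e,f\in X$. Hence (S1) and (S2) carry over. Finally, $r(f\mid M'_n)=1$ for all large $n$. ∎

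We call this operation *swapping $e$ for $f$*. Say that a matching $J$ *confines to* a flat $A$ if $N\subseteq A$ whenever $M,N$ are matchings with $J\subseteq M\preceq N$.

**Proposition 3.3.** *If $A$ is the limit flat of a stable sequence, then some wave confines to $A$.*

*Proof.* Let $\Sigma$ be the set of sequences obtained from the given sequence $\sigma_0$ by finitely many swaps. For $\sigma\in\Sigma$, let $A_\sigma$ be its limit flat. For a line $e\not\subseteq A_\sigma$, let $C_\sigma(e)$ be the set given by Lemma 3.2. Let $W$ be the union of all the sets $C_\sigma(e)$, over all $\sigma$ and $e$.

Let $J_\sigma$ consist of the lines of $W$ that belong to all late terms of $\sigma$. This is a matching, and $C_\sigma(e)\subseteq J_\sigma+e$. If $\tau$ arises from $\sigma$ by swapping $e$ for $f$, then $J_\tau=J_\sigma+e-f$.

*Step 1. Every matching $M\supseteq J_\sigma$ lies in $A_\sigma$. For $e\not\subseteq A_\sigma$, it satisfies $r(e\mid M)=1$ and $C(e,M)=C_\sigma(e)$.*

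If $e\not\subseteq A_\sigma$, then $M+e$ contains the minimal non-matching $C_\sigma(e)$. So $e\notin M$, which proves $M\subseteq A_\sigma$. In particular $r(e\mid M)\geq 1$, and the other assertions follow.

*Step 2. $J_\sigma$ confines to $A_\sigma$.*

Suppose that $J_\sigma\subseteq M\preceq N\not\subseteq A_\sigma$. Choose $\sigma,M,N$ with $|N\setminus M|$ least. Take $e\in N$ with $e\not\subseteq A_\sigma$, and take $f\in C_\sigma(e)\setminus N$. Swap $e$ for $f$ to obtain $\tau$.

By Step 1, $M'=M+e-f$ is a matching, and $J_\tau\subseteq M'\preceq N$. Since $N$ spans $f$ and $f\not\subseteq A_\tau$, we have $N\not\subseteq A_\tau$. But $|N\setminus M'|<|N\setminus M|$, a contradiction.

*Step 3. $J_{\sigma_0}$ is a wave.*

Let $N$ be an augmentation of a matching $M\supseteq J_\sigma$, and put $D=M\setminus N$. Let $e\not\subseteq A_\sigma$. By Step 2, no augmentation of $M$ spans $e$. Lemma 2.2 therefore gives $D\cap C_\sigma(e)=\varnothing$.

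If $\tau$ arises by swapping $e$ for $f$, the same lemma shows that $N+e-f$ is an augmentation of $M+e-f\supseteq J_\tau$. It removes the same set $D$.

Start with $\sigma=\sigma_0$ and use induction on the number of swaps. We get $D\cap W=\varnothing$, so $J_{\sigma_0}\subseteq N$. ∎

**Corollary 3.4.** *(a) If no $N\succeq M$ spans the point $x$, then some wave confines to a flat that does not contain $x$.*

*(b) A wave-free system whose live lines span $S$ is extendable.*

*Proof.* For (a), apply Lemma 3.1 to $\mathcal G=\{N:N\succeq M\}$ and then use Proposition 3.3. If (b) failed, (a) would show that $\varnothing$ confines to a proper flat. That flat would contain every live line. ∎

## 4. Proof of Theorem A

We want to apply Lemma 3.1 to the family of good matchings. An augmentation enlarges the closure by two dimensions, so we study the contraction of one point and then of two.

**Lemma 4.1.** *Suppose that $\Pi/y$ is extendable and wave-free, and that the live lines of $\Pi$ span $y$. Then $\Pi$ is extendable.*

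*Proof.* We first show that for every matching $M$, some $N\succeq M$ spans $y$. Otherwise, Corollary 3.4 gives a wave $J$ that confines to a flat $A$ with $y\notin A$. By (F), $J$ is a matching of $\Pi/y$. We claim that it is a wave there.

Let $M\supseteq J$ be a matching of $\Pi/y$, and let $N$ be an augmentation of $M$ in $\Pi/y$. There is an augmentation $N'$ of $M$ in $\Pi$ with $N'\setminus M\subseteq N\setminus M$. It lies in $A$, so it is a matching of $\Pi/y$. Minimality gives $N'\setminus M=N\setminus M$. Thus $N$ is also an augmentation in $\Pi$, and $J\subseteq N$. This proves the claim.

Hence $J=\varnothing$, so all live lines lie in $A$. This contradicts $y\notin A$.

Now take any matching $M$ and any point $x$. Deleting at most one line makes $M$ a matching of $\Pi/y$. Since $\Pi/y$ is extendable, there is a matching $N_1\sim M$ such that $\langle N_1+y\rangle$ contains $M$ and $x$. Take $N_2\succeq N_1$ spanning $y$. Then $N_2\succeq M$, and $N_2$ spans $x$. ∎

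**Lemma 4.2.** *Suppose that $\Pi$ is extendable and $\Pi/w$ is not. Then $\Pi$ has a wave $J$ such that:*

*(i) $J$ spans $w$, and $\Pi/J$ is wave-free;*

*(ii) every matching $N\sim J$ of gain $0$ that does not span $w$ contains a live line of $\Pi/J$.*

*Proof.* Let the matching $M$ and the point $x$ witness that $\Pi/w$ is not extendable. In $\Pi$, choose $M_0\succeq M$ spanning $x$. Form $\Pi^+$ by adding a point $w'$ parallel to $w$, a coloop $q$, and the line $p=\{w',q\}$.

No matching $N\succeq M_0$ of $\Pi^+$ spans $q$. Such an $N$ would contain $p$. Then $N-p\sim M$ would be a matching of $\Pi/w$ that spans $M$ and $x$ there.

By Corollary 3.4, some wave of $\Pi^+$ confines to a flat avoiding $q$. Extend it to a wave $J$ with $\Pi^+/J$ wave-free. No matching containing $J$ contains $p$. Hence $J$ spans $w$, and $\Pi/J$ has the same matchings as $\Pi^+/J$. Augmentations in $\Pi$ remain augmentations in $\Pi^+$, so $J$ is a wave of $\Pi$. This proves (i).

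For $N$ as in (ii), $N+p$ is an improvement of $J$ in $\Pi^+$. So $J$ has an augmentation whose new lines lie in $N+p$. Since $J$ is a wave, this augmentation has the form $J+g$. We have $g\ne p$, so $g\in N$, as required. ∎

**Lemma 4.3.** *Let $\Pi$ be extendable, and let $Z=\{z,w\}$ be an independent pair of points. Then either $\Pi/Z$ is extendable, or some good matching $M$ satisfies $r(Z\mid M)\le1$.*

*Proof.* If $\Pi/z$ is not extendable, Lemmas 4.2 and 2.3(b) give a good matching that spans $z$. So assume that $\Pi/z$ is extendable and $\Pi/Z$ is not.

Apply Lemma 4.2 to $\Pi/z$ and $w$, obtaining $J$. The system $\Pi'=\Pi/(J+z)$ is wave-free, and it is extendable by Lemma 2.3(b). Let $L$ be its set of live lines.

Call a pair $(M,y)$ *admissible* if:

- $M\sim J$ is a matching of $\Pi$ of gain $0$, and $y\notin\langle M\rangle$ is a point;
- $\Pi/(M+y)$ has the same matchings as $\Pi'$;
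- $\langle (M+y)\cup L\rangle=S$.

The pair $(J,z)$ is admissible. For every admissible pair, $\Pi/(M+y)$ is wave-free, and it is extendable by Corollary 3.4(b).

Every admissible pair also satisfies $r(Z\mid M)\le1$. Otherwise $M$ would be a matching of $\Pi/z$ that does not span $w$ there. By Lemma 4.2(ii) it would contain a line of $L$. This is impossible, because the lines of $L$ are live in $\Pi/(M+y)$.

It therefore suffices to find an admissible pair with $M$ good. Fix $N\succeq J$ in $\Pi$ spanning $z$. Then $\langle N\cup L\rangle=S$. Choose an admissible pair $(M,y)$ with $|N\setminus M|$ least, and suppose that $M$ is not good.

Let $H$ be the flat spanned by $M$ and the live lines of $\Pi/M$. Lemma 4.1, applied to $\Pi/M$, gives $y\notin H$. Since $H$ contains $M\cup L$, it is a hyperplane.

All matchings of $\Pi/M$ lie in $H$. By (F), for every point $y'\notin H$, the system $\Pi/(M+y')$ has the same matchings as $\Pi/M$. Taking $y'=y$ shows that these are the matchings of $\Pi'$. In particular $H=\langle M\cup L\rangle$. Hence $(M,y')$ is admissible for every $y'\notin H$.

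Since $\langle N\cup L\rangle=S$, some $e\in N$ is not contained in $H$. It is not live in $\Pi/M$, so $r(e\mid M)=1$. Take $f\in C(e,M)\setminus N$ and put $M'=M+e-f$. Choose $y'\in e\setminus H$ and $y''\in f\setminus\langle M'\rangle$. Then
$$\langle M'+y''\rangle=\langle M+e\rangle=\langle M+y'\rangle .$$
So $(M',y'')$ is admissible. But $|N\setminus M'|<|N\setminus M|$, a contradiction. ∎

**Proposition 4.4.** *In an extendable system, every point is spanned by a good matching.*

*Proof.* The empty matching is good. Let $N$ be an augmentation of a good matching $M$. Choose a pair $Z$ of points with $\langle N\rangle=\langle M\cup Z\rangle$. By Lemma 4.3 in $\Pi/M$, either $N$ is good or some good $M'\supseteq M$ has $r(N\mid M')\le1$.

Lemma 3.1 now gives a stable sequence of good matchings. By Proposition 3.3, some matching $J$ confines to its limit flat $A$. By extendability, every point is spanned by some $N\succeq J$. Hence $A=S$, so every point is spanned by a term of the sequence. ∎

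**Proof of Theorem A.** Choose a wave $J$ with $\Pi/J$ wave-free. Restrict $\Pi/J$ to its live lines and their points, obtaining $\Pi_0$. This does not change the matchings, so $\Pi_0$ is extendable by Corollary 3.4(b).

Let $x_1,x_2,\dots$ span $\Pi_0$. Starting with $M_0=\varnothing$, apply Proposition 4.4 to $\Pi_0/M_{k-1}$ to obtain a good matching $M_k\supseteq M_{k-1}$ of $\Pi_0$ that spans $x_k$. The union $M$ of the $M_k$ is a matching that spans $\Pi_0$. By Lemma 2.1(a), it has no improvement in $\Pi/J$.

An augmentation of $J\cup M$ in $\Pi$ would contain $J$, and so would give such an improvement. Thus $J\cup M$ is strongly maximal. ∎

## 5. Proof of Theorem B

Define improvements of packings as for matchings. When all packings are countable, a packing is strongly maximal if and only if it has no improvement.

### Step 1: $\mathcal S$-paths in a countable graph

We use Lovász's reduction to matroid matching [9], in Schrijver's linear form [14, Chapter 73].

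Number the colours, and let $c(t)\in\mathbb N$ be the colour of $t$. Let $\chi_v$ be the indicator function of the vertex $v$. Take the space of finitely supported maps $V\to\mathbb Q^2$, modulo the span of the vectors $\chi_t\cdot(1,c(t))$ for $t\in T$. Represent an edge $uv$ by the pair
$$(\chi_u-\chi_v)\cdot(1,0),\qquad(\chi_u-\chi_v)\cdot(0,1).$$

Before taking the quotient, the vectors of an edge set $F$ are independent exactly when $F$ is a forest. In that case they span the maps that sum to zero on each component of $(V,F)$. So $F$ is a matching exactly when it is a forest and, in each component, the vectors $(1,c(t))$ of the terminals are independent. This means that each component has at most two terminals, and no two of the same colour.

Let $F$ be a strongly maximal matching, given by Theorem A. Let $\mathcal P$ be the set of paths in $F$ between terminals. Suppose that $\mathcal P$ has an improvement $\mathcal Q$.

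Choose a finite vertex set $R$ containing all paths of $\mathcal P\triangle\mathcal Q$, such that every component of $(V,F)$ meeting $R$ meets it in a subtree containing all its terminals. Let $p$ be the number of paths of $\mathcal P$ inside $R$. Let $q$ be the number of terminal-free components of $F[R]$. Then $F[R]$ has $|T\cap R|-p+q$ components.

Start with the $p+1$ paths of $\mathcal Q$ inside $R$. Add edges of $F[R]$ for as long as the result is a matching, obtaining a forest $F'$ on $R$. No edge of $F[R]$ leaves a terminal-free component of $F'$, since that edge could be added. So $F'$ has at most $q$ terminal-free components, and at most $|T\cap R|-(p+1)+q$ components in all. Thus it has more edges than $F[R]$.

Replace $F[R]$ by $F'$ in $F$. The result is a matching, because the rest of $F$ is attached to $R$ only by pendant trees with no terminals outside $R$. This contradicts the strong maximality of $F$.

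### Step 2: $\mathcal S$-paths when there is no uncountable packing

We may assume that $G$ is simple. Take a countable elementary submodel $\mathfrak M$ of a sufficiently large $H(\theta)$ with $G,T,\mathcal S\in\mathfrak M$, and put $W=V\cap\mathfrak M$. An inclusion-maximal packing that belongs to $\mathfrak M$ is countable, so its vertices lie in $W$. Hence every $\mathcal S$-path meets $W$. We also use the following fact.

$(\dagger)$ If a family $\mathcal F\in\mathfrak M$ of finite sets has a member disjoint from $\mathfrak M$, then it has a member disjoint from any given countable set.

Otherwise some countable set meets every member of $\mathcal F$. Such a set then exists in $\mathfrak M$, and it is a subset of $\mathfrak M$.

Call a path *external* if its inner vertices avoid $W\cup T$. Construct a countable graph $G'$ from $G[W]$ as follows.

- Join $u,v\in W$ if an external path joins them.
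- If an external path joins $v\in W$ to a terminal outside $W$ of colour $c\in\mathfrak M$, attach to $v$ one new pendant terminal of colour $c$.
- If an external path joins $v\in W$ to a terminal whose colour is not in $\mathfrak M$, attach to $v$ two new pendant terminals, each with a new colour of its own.

Every $\mathcal S$-path of $G$ gives an $\mathcal S$-path of $G'$ with the same vertices in $W$. Disjoint paths give disjoint paths.

Conversely, every packing in $G'$ lifts to $G$ without changing the vertices of any path in $W$. Replace its countably many new edges one at a time by external paths whose new vertices avoid $W$ and all earlier choices. For a pendant terminal of the last kind, choose an end colour that is outside $\mathfrak M$ and has not been used before. These choices exist by $(\dagger)$, applied to the vertex sets of the relevant paths without their prescribed ends. In the last case, add the end colour to each of these sets.

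Lift a strongly maximal packing of $G'$. An improvement of the lift would give an improvement in $G'$. So the lift is strongly maximal.

### Step 3: the three kinds of $T$-path packings

For vertex-disjoint $T$-paths, give every terminal its own colour.

For internally vertex-disjoint $T$-paths, split each terminal $t$ into leaves of colour $t$, one for each incident edge. The packings become exactly the packings of vertex-disjoint $\mathcal S$-paths.

For edge-disjoint $T$-paths, split the terminals in the same way. Form a graph $G^*$ whose vertices are the edges and the terminals of the split graph. Join two edges if they share an end, and join each terminal to its edge. A $T$-path $P$ gives an $\mathcal S$-path $P^*$ of $G^*$, and edge-disjointness becomes vertex-disjointness. Moreover, the vertex set of every $\mathcal S$-path of $G^*$ contains that of some $P^*$. In particular, $G^*$ has no uncountable packing.

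Take a strongly maximal packing in $G^*$ and shrink each of its paths to one of the form $P^*$. Suppose that the shrunken packing has an improvement. Its finitely many new paths meet only finitely many of the original paths. Shrinking only those paths and making the same replacement would improve the original packing, which is impossible. So the corresponding edge-disjoint packing in $G$ is strongly maximal. ∎

## 6. Complementary slackness

Once a strongly maximal object is available, its certificate can be obtained as a limit of finite certificates.

In each proof below we specify a family of finite substructures such that every finite set lies in one of them. Fix an ultrafilter on this family that contains, for each finite set, the collection of substructures containing that set. "For most" refers to this ultrafilter. Given a partition of each substructure, the *limit partition* puts two elements together if they are together in most substructures.

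### Proof of Theorem C

**Sufficiency.** In (b), every $\mathcal S$-path contains a vertex of $U$ or two vertices of one $B_i$. For the latter, take the ends of a maximal nontrivial subpath inside $U_i$.

Given another packing $\mathcal Q$, assign each path of $\mathcal Q\setminus\mathcal P$ to such a vertex or such a set $B_i$. A vertex of $U$ receives at most one path. If it receives one, it is marked on a path of $\mathcal P\setminus\mathcal Q$.

Suppose that exactly $\kappa$ paths of $\mathcal P\setminus\mathcal Q$ are marked in $B_i$. Then at most $2\kappa+1$ vertices of $B_i$ are available to $\mathcal Q\setminus\mathcal P$, so $B_i$ receives at most $\kappa$ paths. Summing gives $|\mathcal Q\setminus\mathcal P|\le|\mathcal P\setminus\mathcal Q|$.

The same argument works in (a). The edges between the sets $X_t$ play the role of $U$, and the sets $\delta(Y)$ play the role of the $B_i$.

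**Necessity in (b).** Mader's theorem ([12]; see [14, Chapter 73]) says that in a finite graph the maximum size of a packing is the minimum of
$$|U|+\sum_i\lfloor |B_i|/2\rfloor$$
over all choices of $U$ and $(U_i)$ satisfying (b1).

Consider the finite induced subgraphs $H$ that contain every path of $\mathcal P$ they meet. The paths of $\mathcal P$ in $H$ form a maximum packing in $H$. Choose a minimiser for each $H$. On each of these paths, mark a vertex of $U$ if there is one. Otherwise mark the ends of a maximal nontrivial subpath in some $U_i$. Equality in Mader's formula gives (b2) in $H$.

In $G$, put a vertex in $U$, or mark it, if this is done for most $H$. Take the limit partition on $V\setminus U$. On any fixed finite path, these data agree with the data of most $H$. This gives (b1), and it shows that each path of $\mathcal P$ is marked in the required way.

Every vertex of $U$ is marked. Membership in $B_i$ is witnessed by being a terminal or by a single neighbour. So two unmarked vertices in one $B_i$ would violate (b2) in most $H$.

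**Necessity in (a).** Mader's edge theorem [11] says that in a finite graph the maximum size of a packing is the minimum of
$$a+\sum_Y\lfloor|\delta(Y)|/2\rfloor$$
over all disjoint sets $X_t$ with $X_t\cap T=\{t\}$. Here $a$ counts the edges between different sets $X_t$, and $Y$ ranges over the components of $G-\bigcup_t X_t$.

Give weight $1$ to the edges counted by $a$, and weight $1/2$ to the edges of each $\delta(Y)$. Every $T$-path has weight at least $1$ and uses an even number of edges of each $\delta(Y)$. So equality in the formula forces (a1)–(a3).

Consider the finite subgraphs $H$ that contain every path of $\mathcal P$ with which they share an edge. The paths of $\mathcal P$ in $H$ form a maximum packing, so we obtain sets $X_t^H$ satisfying (a1)–(a3) in $H$. Put
$$X_t=\{v: v\in X_t^H\text{ for most }H\}.$$
Conditions (a1) and (a2) pass to the limit.

Suppose that some $\delta(Y)$ contains distinct unused edges $e,f$. Let $R$ be a walk that enters $Y$ through $e$, follows a path in $Y$, and leaves through $f$. For most $H$, the first vertex of $R$ lies in some $X_t^H$ that does not contain the second vertex. Since $e$ is unused, it enters a component $Y^H$ of $H-\bigcup_s X_s^H$.

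For most $H$, the walk later leaves $Y^H$ by an edge $g\ne e$. By (a3) in $H$, the edge $g$ lies on a path $P\in\mathcal P$. By (a1), it enters $X_s^H$ for an end $s$ of $P$. There are only finitely many possible pairs $(g,s)$, so one pair works for most $H$. Then $g$ enters $X_s$, which forces $g=f$. But $f$ is unused, a contradiction. ∎

### Proof of Theorem D

Lovász's theorem ([8]; see [14, Chapter 43]) says that for finite $E$ the maximum size of a matching is the minimum of
$$\dim K+\sum_i\left\lfloor\tfrac12\dim\big((\langle E_i\rangle+K)/K\big)\right\rfloor$$
over all subspaces $K$ and partitions $(E_i)$ of $E$.

For a matching $M$, put $k_i=\dim(K\cap\langle M_i\rangle)$, and let $c_i$ be the dimension of the quotient in (1). The displayed expression equals
$$|M|+\Big(\dim K-\sum_i k_i\Big)+\sum_i\lfloor(k_i+c_i)/2\rfloor .$$
The last two terms are non-negative. For a maximum matching and a minimiser, they both vanish. Then $K=\bigoplus_i(K\cap\langle M_i\rangle)$ and $k_i+c_i\le1$. So every maximum matching of a finite family has a certificate as in (1).

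In general, choose a basis of each member of $E$ and apply Theorem A to obtain a strongly maximal matching $M$. Consider the finite sets $X\subseteq E$ with $\langle X\rangle\cap\langle M\rangle=\langle M\cap X\rangle$. Every finite set extends to such an $X$ by adding finitely many members of $M$. For such an $X$, we have $\langle X\rangle\cap\langle M\setminus X\rangle=0$, so $M\cap X$ is a maximum matching in $X$. Choose a certificate for each $X$, with subspace $K^X$.

Let $(E_i)$ be the limit partition, and fix a representative of each class. Let $M_i^X$ and $v_i^X$ be the data of the class of $X$ that contains the representative of $E_i$.

Call $i$ *steady* if there is a vector $v_i$, possibly zero, with $\mathbb Fv_i^X=\mathbb Fv_i$ for most $X$. In that case $v_i\in\langle M_i\rangle$, because its finite support in $M$ lies in $M_i^X$ for most $X$. For unsteady $i$, put $v_i=0$. Let $K$ be the span of the $v_i$, and write
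$$W_i=\langle M_i\rangle+K,\qquad W_i^X=\langle M_i^X\rangle+K^X .$$
For $a\in\langle M\rangle$, write $a=\sum_j a_j$ with $a_j\in\langle M_j\rangle$.

**Claim.** *If $a\in W_i^X$ for most $X$, then $a\in W_i$.*

Indeed, $a\in\langle M\rangle$. For most $X$, the sum $\sum_j a_j$ is also the decomposition of $a$ according to the partition of $X$. So for $j\ne i$ we have $a_j\in\mathbb Fv_j^X$ for most $X$. Hence either $a_j=0$, or $j$ is steady and $a_j\in\mathbb Fv_j$. This proves the claim.

If $i$ is unsteady or $v_i\ne0$, then $v_i^X\ne0$ for most $X$. The finite certificates and the claim then give $\langle E_i\rangle\subseteq W_i$. Therefore (1) can fail only for a class with $v_i=0$ and $\dim\big((\langle E_i\rangle+W_i)/W_i\big)\ge2$. Call such a class *wide*.

Let $i$ be wide and let $a\in\langle E_i\rangle\setminus W_i$. Choose $b\in\langle E_i\rangle$ so that $a,b$ are independent modulo $W_i$. For most $X$ we have $a\notin W_i^X$, so the finite certificate gives a scalar $\lambda_X$ with $b-\lambda_Xa\in W_i^X$. By the claim, no single scalar works for most $X$. Hence every set in the ultrafilter yields at least two values of $\lambda_X$.

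It follows that $a,b\in\langle M\rangle$. For steady $j\ne i$, we also get $b_j-\lambda a_j\in\mathbb Fv_j$ for two values of $\lambda$, so $a_j\in\mathbb Fv_j$. Thus
$$\langle E_i\rangle\subseteq W_i+\sum_{j\text{ unsteady}}\langle M_j\rangle .$$

Merge all wide and unsteady classes into one class, with vector $0$. This leaves $K$ unchanged, and the quotient in (1) is zero for the merged class. All other classes already satisfy (1). ∎

## References

1. R. Aharoni, Matchings in infinite graphs, *J. Combin. Theory Ser. B* 44 (1988), 87–125.
2. R. Aharoni, Strongly maximal matchings and strongly minimal covers, arXiv:2206.02576.
3. R. Aharoni and E. Berger, Menger's theorem for infinite graphs, *Invent. Math.* 176 (2009), 1–62.
4. L. Hollom and B. Randall Shaw, Counterexamples to conjectures on strong maximality and minimality, arXiv:2511.13709.
5. A. Joó, Proof of Nash-Williams' Intersection Conjecture for countable matroids, *Adv. Math.* 380 (2021), 107608.
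6. A. Joó, The Lovász–Cherkassky theorem in countable graphs, arXiv:2102.04203.
7. A. Joó, The Lovász–Cherkassky theorem in infinite graphs, arXiv:2311.06611.
8. L. Lovász, Selecting independent lines from a family of lines in a space, *Acta Sci. Math. (Szeged)* 42 (1980), 121–131.
9. L. Lovász, Matroid matching and some applications, *J. Combin. Theory Ser. B* 28 (1980), 208–236.
10. L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.
11. W. Mader, Über die Maximalzahl kantendisjunkter A-Wege, *Arch. Math.* 30 (1978), 325–336.
12. W. Mader, Über die Maximalzahl kreuzungsfreier H-Wege, *Arch. Math.* 31 (1978), 387–402.
13. OpenAI, A counterexample to the infinite matroid packing/covering conjecture, preprint, 2026, github.com/openai/math.
14. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
15. K. Steffens, Matchings in countable graphs, *Canad. J. Math.* 29 (1977), 165–168.
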